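\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sF}{\mathbb{F}}
\newcommand{\sG}{\mathbb{G}}
\newcommand{\sK}{\mathbb{K}}
\newcommand{\sU}{\mathbb{U}}
\newcommand{\sV}{\mathbb{V}}
\newcommand{\sX}{\mathbb{X}}
\newcommand{\sY}{\mathbb{Y}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\proj}{\mathscr{P}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Pol{Pol}

\begin{document}

\title[When finite cliques are not enough]{When finite cliques are not enough:
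a short proof that topology is relevant in a finite language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and Pinsker constructed an
$\omega$-categorical structure, in a finite language and with slow orbit growth,
whose polymorphism clone has minion homomorphisms to the projections although
none of them is uniformly continuous. We give a short direct proof of their
theorem. Our example is a graph with red and blue vertices in which the blue
common neighbours of any infinite red clique can be $3$-coloured. It is obtained
by a single amalgamation argument, without superposing or encoding structures,
and the minion homomorphism is read off from the $3$-colourings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Constraint Satisfaction Problems}
Every structure $\sA$ in a finite relational language defines a \emph{Constraint
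Satisfaction Problem} (CSP), which asks whether a finite input structure has a
homomorphism to $\sA$. For finite $\sA$, the complexity of this problem is
governed by the polymorphism clone $\Pol(\sA)$. The problem is NP-complete if
$\Pol(\sA)$ has a minion homomorphism to the clone $\proj$ of
projections~\cite{BOP18}, and by the theorem of Bulatov~\cite{Bul17} and
Zhuk~\cite{Zhu20} it is in P otherwise. For $\omega$-categorical $\sA$, the
hardness result of~\cite{BOP18} requires the minion homomorphism to be
\emph{uniformly continuous}.

\subsection{Local and global symmetry}
A minion homomorphism to $\proj$ exists precisely when the polymorphisms satisfy
no non-trivial set of height~1 identities. A uniformly continuous one exists
precisely when they already fail to do so on some finite subset of the domain.
Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and
Willard~\cite{BMO19,BMO21} showed that these two conditions differ for
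$\omega$-categorical structures, even under the assumption of \emph{slow orbit
growth}. Their example has infinitely many relations, so it does not define a
CSP. Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and
Pinsker~\cite[Theorem~1.3]{GJKMP} then obtained an example in a finite language.

Together with the parts of~\cite{BMO19} on which it depends, their proof has five
stages.
\begin{enumerate}[label=(\roman*)]
\item Arbitrary non-trivial height~1 conditions are reduced to conditions
associated with non-$3$-colourable graphs.
\item For each such graph, a structure which omits it on long tuples is taken
from the theorem of Cherlin, Shelah, and Shi~\cite{CSS99}, in the refined form of
Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN09}.
\item These infinitely many structures are generically superposed.
\item The result is brought into a finite language by a variant of Hrushovski's
encoding. Orbit growth and embeddings of powers are carried through the encoding.
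\item Dissected weak near-unanimity identities are verified on every finite set.
\end{enumerate}

\subsection{Results}
We prove \cite[Theorem~1.3]{GJKMP} directly, in the following form.

\begin{theorem}\label{thm:main}
There is an $\omega$-categorical structure $\sU$ with one binary and two unary
relations such that the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item For every $m\geq1$, the group $\Aut(\sU)$ has at most
$3^{m^2}\cdot2^{2^{m-1}}$ orbits of $m$-tuples. In particular, $\sU$ has slow
orbit growth.
\item $\Pol(\sU)$ has a minion homomorphism to $\proj$.
\item No minion homomorphism from $\Pol(\sU)$ to $\proj$ is uniformly continuous.
\end{enumerate}
\end{theorem}

\subsubsection{The idea}
The structure $\sU$ is a graph with red and blue vertices. We forbid the $i$-th
non-$3$-colourable graph among the blue common neighbours of any red clique of
size $n_i$, where $n_i\to\infty$. Only finitely many of these prohibitions leave
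a trace on a given finite set, and this leads to (1) and (3). An \emph{infinite}
red clique triggers all of them, so its blue common neighbours are
$3$-colourable. Now fix a blue triangle joined to an infinite red clique $C$. A
polymorphism $f$ sends a power of the triangle into the blue common neighbourhood
of the clique $\{f(c,\dots,c)\mid c\in C\}$. Colouring this neighbourhood turns
$f$ into a polymorphism of the triangle, which singles out a coordinate. All
minors of $f$ produce the same clique, and (2) follows.

\subsubsection{Relation to earlier work}
The argument just described makes stage~(i) unnecessary. Stages~(ii)--(iv) are
replaced by one amalgamation lemma and one count. No result
of~\cite{BMO19,BMO21,GJKMP,CSS99,HN09} is assumed. We use only the theorems of
Fra\"{\i}ss\'e and Ryll-Nardzewski and two classical facts on graph colouring.

Several ideas are nevertheless borrowed. Excluding the non-$3$-colourable graphs
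one at a time, at ever larger arities, is the strategy of~\cite{BMO19}. Obtaining
amalgamation by naming pieces of forbidden structures is the method
of~\cite{HN09}. The red cliques keep a configuration on one side of an amalgam,
as the codes in Hrushovski's encoding do. Finally, our proof of~(3) is a
condensed form of stage~(v), that is, of the argument
for~\cite[Theorem~1.5]{GJKMP}, which has a precursor in~\cite{BKO19}. Our
contribution consists of the forbidden structures, the minion homomorphism, and
the orbit count. The other applications of the encoding in~\cite{GJKMP}, to clone
homomorphisms and to computational complexity, are not treated here.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the terminology and states the classical results
that we use. In Section~\ref{sec:construction} we build $\sU$ and count its
orbits. Section~\ref{sec:minion} deals with minion homomorphisms and completes
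the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational structures and orbit growth}
Structures are relational, with countable domain and signature, and the domain of
$\sA$ is written $A$. Substructures are induced, and $\sA[H]$ is the substructure
on $H\subseteq A$. A relation holds in the power $\sA^k$ if it holds in each of
the $k$ coordinates.

Let $o_\sA(m)$ be the number of orbits of $\Aut(\sA)$ on $A^m$. By the theorem of
Ryll-Nardzewski, $\sA$ is $\omega$-categorical if and only if all these numbers
are finite~\cite[Theorem~7.3.1]{Hod93}. The orbit growth of $\sA$ is \emph{slow},
or \emph{less than doubly exponential}, if
\[
  \lim_{m\to\infty} o_\sA(m)/2^{2^m}=0.
\]
This is the definition given in Section~2 of both~\cite{BMO19} and~\cite{BMO21};
see also the remark at the end of the paper.

\subsection{Polymorphisms, minion homomorphisms, and topology}
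The set $\Pol(\sA)$ of \emph{polymorphisms} consists of all homomorphisms
$\sA^k\to\sA$ with $k\geq1$. The clone $\proj$ consists of the projections
$\pi^k_j(x_1,\dots,x_k)=x_j$ on $\{0,1\}$. For a $k$-ary operation $f$ and a map
$\sigma\colon\{1,\dots,k\}\to\{1,\dots,l\}$, the \emph{minor} $f^\sigma$ is given
by
\[
  f^\sigma(x_1,\dots,x_l)=f(x_{\sigma(1)},\dots,x_{\sigma(k)}).
\]
An arity-preserving map $\xi\colon\Pol(\sA)\to\proj$ is a \emph{minion
homomorphism} if $\xi(f^\sigma)=\xi(f)^\sigma$ for all $f$ and $\sigma$. It is
\emph{uniformly continuous} if for every $k$ there is a finite $B\subseteq A$
such that any two $k$-ary polymorphisms which agree on $B^k$ have the same image.

\subsection{Homogeneity and amalgamation}
The \emph{age} of a structure is the class of finite structures which embed into
it. A structure is \emph{homogeneous} if all isomorphisms between its finite
substructures are restrictions of automorphisms. A class has the
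\emph{amalgamation property} if any two members $\sB_1,\sB_2$ with a common,
possibly empty, substructure $\sA$ embed into a third member by maps which agree
on $A$.

\begin{theorem}[Fra\"{\i}ss\'e, see {\cite[Section~7.1]{Hod93}}]\label{thm:fraisse}
Let $\cK$ be a non-empty class of finite structures which is closed under
isomorphisms and substructures, has countably many isomorphism types, and has the
amalgamation property. Then $\cK$ is the age of a countable homogeneous
structure, its \emph{Fra\"{\i}ss\'e limit}. Every countable structure whose age
is contained in $\cK$ embeds into this limit.
\end{theorem}

\subsection{Graph colouring}
Graphs are undirected and loopless. A \emph{$3$-colouring} is a homomorphism to
the triangle $\sK_3$ on $\{1,2,3\}$.

\begin{theorem}[de Bruijn and Erd\H{o}s~\cite{dBE51}]\label{thm:compact}
A graph is $3$-colourable if all of its finite induced subgraphs are.
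\end{theorem}

\begin{theorem}[see Greenwell and Lov\'asz~\cite{GL74}]\label{thm:triangle}
Every homomorphism $\sK_3^k\to\sK_3$ has the form
$(x_1,\dots,x_k)\mapsto\beta(x_j)$ for a unique index $j$ and a permutation
$\beta$ of $\{1,2,3\}$.
\end{theorem}

\section{The coloured graph}\label{sec:construction}

\subsection{The forbidden structures}
A \emph{coloured graph} is a graph with two disjoint unary relations, whose
elements are called \emph{red} and \emph{blue}. Adjacent vertices may have the
same colour. Vertices may also be uncoloured, so that powers of coloured graphs
are again coloured graphs.

Let $\sG_1,\sG_2,\dots$ list the finite non-$3$-colourable graphs up to
isomorphism. Choose positive integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:choice}
  (b+2)^{|G_i|}\leq 2^{b-i-1}\sqrt{n_i}
  \qquad\text{for all } i\geq1 \text{ and } b\geq0.
\end{equation}
This is possible because $(b+2)^{|G_i|}/2^b$ is bounded for each fixed $i$. The
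inequality will be used only for counting orbits.

\begin{definition}
The coloured graph $\sF_i$ consists of a red clique $C_i$ with $n_i$ vertices, a
blue copy of $\sG_i$, and all edges between the two. A coloured graph is
\emph{admissible} if no $\sF_i$ has a homomorphism to it.
\end{definition}

In order to amalgamate admissible coloured graphs, we record which parts of the
$\sF_i$ are attached to a given tuple. Only parts whose entire red clique lies in
the tuple have to be recorded.

\begin{definition}
For all $i\geq1$ and all sets $C_i\subseteq S\subseteq H\subseteq F_i$, let
$R_{i,S,H}$ be a relation symbol of arity $|S|$, with coordinates indexed by $S$.
For a coloured graph $\sX$, let $\sX^+$ be its expansion by the relations
\[
  R_{i,S,H}^{\sX^+}=\{s\colon S\to X\mid
  s\text{ extends to a homomorphism }\sF_i[H]\to\sX\}.
\]
Let $\cK$ be the class of finite structures which embed into $\sX^+$ for some
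admissible $\sX$.
\end{definition}

Since there are no loops, every $s\in R^{\sX^+}_{i,S,H}$ is injective on $C_i$.

\subsection{Amalgamation and counting}

\begin{lemma}\label{lem:AP}
The class $\cK$ has the amalgamation property.
\end{lemma}

\begin{proof}
Let $\sA$ be a common substructure of $\sB_1,\sB_2\in\cK$. After renaming
elements, we may assume that $\sB_1$ and $\sB_2$ are substructures of $\sX^+$ and
$\sY^+$ respectively, where $\sX,\sY$ are admissible and $X\cap Y=A$. Let $\sZ$
be the union of the coloured graphs $\sX$ and $\sY$. It has both as
substructures, and no edge between $X\setminus Y$ and $Y\setminus X$. We claim
the following.
\begin{itemize}
\item[$(*)$] If $C_i\subseteq H\subseteq F_i$ and $h\colon\sF_i[H]\to\sZ$ is a
homomorphism with $h(C_i)\subseteq X$, then some homomorphism
$h'\colon\sF_i[H]\to\sX$ agrees with $h$ on $h^{-1}(X)$.
\end{itemize}
Suppose first that $h$ sends a vertex of $C_i$ into $X\setminus Y$. This vertex
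is adjacent to all other vertices of $H$, so $h(H)\subseteq X$ and we take
$h'=h$. Otherwise, put $S=h^{-1}(A)$ and $H'=h^{-1}(Y)$, so that
$C_i\subseteq S\subseteq H'$. The map $h|_{H'}$ witnesses that $h|_S$ satisfies
$R_{i,S,H'}$ in $\sY^+$. As $\sX^+$ and $\sY^+$ agree on $A$, it satisfies this
relation in $\sX^+$ too. Hence $h|_S$ extends to a homomorphism
$g\colon\sF_i[H']\to\sX$. Let $h'$ equal $h$ on $h^{-1}(X)$ and $g$ on $H'$.
These two sets cover $H$ and meet in $S$, and each edge of $\sF_i[H]$ lies within
one of them. So $h'$ is a well-defined homomorphism, and $(*)$ holds. By
symmetry, it also holds with $\sY$ in place of $\sX$.

Every clique of $\sZ$ lies in $X$ or in $Y$. By $(*)$, a homomorphism
$\sF_i\to\sZ$ would therefore yield a homomorphism from $\sF_i$ to $\sX$ or to
$\sY$. Thus $\sZ$ is admissible. Moreover, $(*)$ shows that if
$s\colon S\to X$ satisfies $R_{i,S,H}$ in $\sZ^+$, then it does so in $\sX^+$;
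the converse is clear. So $\sX^+$ is a substructure of $\sZ^+$, and likewise
$\sY^+$. The required amalgam is $\sZ^+[B_1\cup B_2]$.
\end{proof}

An \emph{$m$-type} is an isomorphism class of pairs $(\sA,\mathbf a)$, where
$\sA\in\cK$ and $\mathbf a$ is an $m$-tuple which lists all elements of $A$,
possibly with repetitions.

\begin{lemma}\label{lem:count}
For every $m\geq1$ there are at most $3^{m^2}\cdot2^{2^{m-1}}$ $m$-types.
\end{lemma}

\begin{proof}
Each entry of $\mathbf a$ is red, blue, or uncoloured, and any two entries are
equal, adjacent, or neither. This gives at most $3^{m^2}$ possibilities. Fix one
of them, say with $r$ red and $b$ blue elements, so that $r+b\leq m$.

A map $s$ in $R_{i,S,H}$ must send $C_i$ bijectively onto a set of $n_i$ red
elements, and $S\setminus C_i$ to blue elements. Every permutation of $C_i$,
extended by the identity, is an automorphism of $\sF_i[H]$. So whether such a map
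lies in $R_{i,S,H}$ depends only on the set $s(C_i)$ and on
$s|_{S\setminus C_i}$. Consequently, all relations with index $i$ are determined
by the answers to
\[
  q_i=\binom{r}{n_i}(b+2)^{|G_i|}
\]
yes-or-no questions. Indeed, a question is specified by the set $s(C_i)$ and by
one of $b+2$ options for each vertex of $\sG_i$: it lies outside $H$, or in
$H\setminus S$, or in $S$ with one of $b$ possible images.

If $n_i>r$, then $q_i=0$. Otherwise, the usual estimate for the middle binomial
coefficient gives $\binom{r}{n_i}\leq2^r/\sqrt r\leq2^r/\sqrt{n_i}$, and
\eqref{eq:choice} yields $q_i\leq2^{r+b-i-1}\leq2^{m-i-1}$. Hence
$\sum_{i\geq1}q_i\leq2^{m-1}$, and there are at most $2^{2^{m-1}}$ ways to answer
all questions.
\end{proof}

\subsection{The limit}
By Lemmas~\ref{lem:AP} and~\ref{lem:count}, Theorem~\ref{thm:fraisse} applies to
$\cK$.

\begin{definition}\label{def:U}
Let $\sV$ be the Fra\"{\i}ss\'e limit of $\cK$, and let $\sU$ be the coloured
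graph obtained from $\sV$ by forgetting the relations $R_{i,S,H}$.
\end{definition}

\begin{lemma}\label{lem:limit}
The structures $\sU$ and $\sV$ have the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $\sU$ is admissible, and every countable admissible coloured graph embeds
into $\sU$.
\item $\sV^k$ embeds into $\sV$ for every $k\geq1$.
\item If $B\subseteq U$ is finite, then only finitely many relations of $\sV$
contain a tuple with all entries in~$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All finite substructures of $\sU$ are admissible, and hence so is $\sU$. If
$\sX$ is countable and admissible, then $\sX^+$ embeds into $\sV$ by
Theorem~\ref{thm:fraisse}.

(b) A finite substructure of $\sV^k$ is contained in $\sA^k$ for some
$\sA\in\cK$, and so it embeds into $(\sX^+)^k$ for some admissible $\sX$. A map
into $\sX^k$ is a homomorphism if and only if its $k$ components are. Therefore
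$\sX^k$ is admissible and $(\sX^+)^k=(\sX^k)^+$. Thus the age of $\sV^k$ is
contained in $\cK$, and Theorem~\ref{thm:fraisse} applies.

(c) If $R_{i,S,H}$ contains such a tuple, then $n_i\leq|B|$. This leaves finitely
many triples $(i,S,H)$.
\end{proof}

\section{Minion homomorphisms: existence without uniform continuity}
\label{sec:minion}

\subsection{Infinite cliques}
We first use the admissibility of $\sU$ to assign a coordinate to every
polymorphism.

\begin{proposition}\label{prop:global}
There is a minion homomorphism from $\Pol(\sU)$ to $\proj$.
\end{proposition}

\begin{proof}
Consider a countably infinite red clique $C$ and a blue triangle $\{1,2,3\}$,
with all edges between the two. This coloured graph is admissible, since no
$\sG_i$ is $3$-colourable. By Lemma~\ref{lem:limit}~(a), we may regard it as a
substructure of $\sU$.

For every endomorphism $u$ of $\sU$, the set $u(C)$ is an infinite red clique.
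Let $N_u$ be the set of blue vertices which are adjacent to all of $u(C)$. A copy
of $\sG_i$ in $N_u$, together with $n_i$ vertices of $u(C)$, would form a copy of
$\sF_i$ in $\sU$. So $N_u$ contains no $\sG_i$, and by Theorem~\ref{thm:compact}
we can fix a $3$-colouring $\chi_u$ of the graph induced on $N_u$.

Let $f\in\Pol(\sU)$ be $k$-ary, and let $u$ be the endomorphism
$x\mapsto f(x,\dots,x)$. In $\sU^k$, every element of $\{1,2,3\}^k$ is blue and
adjacent to $(c,\dots,c)$ for all $c\in C$. Hence $f$ maps $\{1,2,3\}^k$ into
$N_u$, and composing with $\chi_u$ gives a homomorphism $\sK_3^k\to\sK_3$. By
Theorem~\ref{thm:triangle}, there are a unique $j$ and a permutation $\beta$ such
that
\[
  \chi_u(f(x_1,\dots,x_k))=\beta(x_j)
  \qquad\text{for all }x_1,\dots,x_k\in\{1,2,3\}.
\]
Set $\xi(f)=\pi^k_j$. An $l$-ary minor $f^\sigma$ gives rise to the same
endomorphism $u$, and $\chi_u(f^\sigma(x_1,\dots,x_l))=\beta(x_{\sigma(j)})$ on
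$\{1,2,3\}^l$. Thus $\xi(f^\sigma)=\pi^l_{\sigma(j)}=\xi(f)^\sigma$.
\end{proof}

\subsection{Finite sets}
On a finite set, the relations of $\sV$ have bounded arity. Following the idea
of~\cite[Theorem~1.5]{GJKMP}, we use this to delete the coordinate that a minion
homomorphism has chosen.

\begin{proposition}\label{prop:local}
No minion homomorphism $\xi\colon\Pol(\sU)\to\proj$ is uniformly continuous.
\end{proposition}

\begin{proof}
Otherwise there is a finite $B\subseteq U$ such that binary polymorphisms which
agree on $B^2$ have the same image under $\xi$. By Lemma~\ref{lem:limit}~(c), we
can choose $k>2$ larger than the arity of every relation of $\sV$ which contains
a tuple with all entries in $B$. By Lemma~\ref{lem:limit}~(b), there are
embeddings $f\colon\sV^k\to\sV$ and $g\colon\sV^{k+1}\to\sV$. Both are
polymorphisms of $\sU$. After permuting the arguments of $g$, we may assume that
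$\xi(g)=\pi^{k+1}_{k+1}$. For $1\leq j\leq k$, put
\[
  f_j(x,y)=f(x,\dots,x,y,x,\dots,x),\qquad
  g_j(x,y)=g(x,\dots,x,y,x,\dots,x),
\]
where $y$ is in position $j$. We claim that
\begin{equation}\label{eq:iso}
  f_j(x,y)\mapsto g_j(x,y)\qquad(1\leq j\leq k,\ x,y\in B)
\end{equation}
is a well-defined isomorphism between finite substructures of $\sV$.

Let $R$ be equality or a relation of $\sV$, and let $l$ be its arity. Take
$1\leq j_t\leq k$ and $x_t,y_t\in B$ for $1\leq t\leq l$. For $1\leq p\leq k+1$,
let $\mathbf z_p\in B^l$ be the tuple whose $t$-th entry is $y_t$ if $j_t=p$, and
$x_t$ otherwise. Since $f$ and $g$ are embeddings,
\begin{align*}
  (f_{j_t}(x_t,y_t))_{1\leq t\leq l}\in R
    &\iff \mathbf z_1,\dots,\mathbf z_k\in R,\\
  (g_{j_t}(x_t,y_t))_{1\leq t\leq l}\in R
    &\iff \mathbf z_1,\dots,\mathbf z_k,\mathbf z_{k+1}\in R.
\end{align*}
If $\mathbf z_1,\dots,\mathbf z_k\in R$, then $l<k$ by the choice of $k$. Some
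$p\leq k$ is then different from $j_1,\dots,j_l$, and so
$\mathbf z_{k+1}=(x_1,\dots,x_l)=\mathbf z_p\in R$. The two right-hand sides are
therefore equivalent, which proves the claim.

By homogeneity, \eqref{eq:iso} extends to an automorphism $\alpha$ of $\sV$. Then
$\alpha\circ f\in\Pol(\sU)$, and $\xi(\alpha\circ f)=\pi^k_j$ for some $j\leq k$.
Taking minors, we obtain $\xi(\alpha\circ f_j)=\pi^2_2$ and $\xi(g_j)=\pi^2_1$.
But $\alpha\circ f_j$ and $g_j$ agree on $B^2$, contrary to the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sU$ as in Definition~\ref{def:U}. Since $\sV$ is homogeneous, tuples with
the same $m$-type lie in the same orbit of $\Aut(\sV)$, and hence of $\Aut(\sU)$.
Lemma~\ref{lem:count} thus gives $o_\sU(m)\leq3^{m^2}\cdot2^{2^{m-1}}$. So $\sU$
is $\omega$-categorical, and
\[
  o_\sU(m)/2^{2^m}\leq3^{m^2}/2^{2^{m-1}}\longrightarrow0.
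\]
This proves~(1). Statements~(2) and~(3) are Propositions~\ref{prop:global}
and~\ref{prop:local}.
\end{proof}

\begin{remark}
The orbit growth of the example in~\cite{GJKMP} is slow only along a subsequence.
Indeed, for infinitely many $n$ it defines a $2n$-ary relation which can be
prescribed freely on the $(n!)^2$ tuples obtained from an injective tuple by
permuting each of its two halves (see~\cite[Section~4.2]{GJKMP}). This gives at
least $2^{(n!)^2}$ orbits of $2n$-tuples. Our bound holds for every $m$, because
the order of a red clique carries no information.

Along a subsequence, $\sU$ can also be made to satisfy much smaller bounds. For
$m<n_{i+1}$, the proof of Lemma~\ref{lem:count} gives
\[
  \log_2o_\sU(m)\leq2m^2+\sum_{j\leq i}m^{n_j}(m+2)^{|G_j|},
\]
and this polynomial does not depend on $n_{i+1}$. Let $\varphi$ be any function
which eventually exceeds every polynomial. Choosing each $n_{i+1}$ large enough,
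we obtain $o_\sU(m)\leq2^{\varphi(m)}$ for all $m$ of the form $n_{i+1}-1$, in
addition to the conclusions of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
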